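\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tO}{\widetilde O}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\tW}{\widetilde\Omega}
\newcommand{\Shrink}{\textsc{Shrink}}

\title{Vertex Connectivity Needs Quadratic Communication\\ with Weights or without Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players share the edges of an $n$-vertex graph and want to find a minimum vertex cut. For unweighted graphs, the randomized cost of this task is known to be $\tT(n^{3/2})$ bits. We show that any subquadratic bound of this kind needs both small weights and randomness. With integer weights up to $W$, the randomized cost is $\tT(\min\{n^{3/2}W^{1/2},n^2\})$. The deterministic cost is $\Theta(n^2)$ even without weights. Both bounds hold for directed and for undirected graphs. For undirected graphs we also determine the dependence on the connectivity $k$; without weights it is $\tT(n\sqrt k)$ with randomness and $\tT(nk)$ without.

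Approximation separates the two kinds of protocol as far as possible. A randomized protocol finds a $(1+\varepsilon)$-approximate minimum vertex cut of a weighted directed graph with $\tO(n/\varepsilon^2)$ bits, whereas a deterministic protocol needs $\Omega(n^2)$ bits for any constant ratio below $2$. Our lower bounds imply that a semi-streaming algorithm for the exact problem needs $\tW(n)$ passes if it handles weights or is deterministic.
\end{abstract}

\section{Introduction}

A \emph{vertex cut} of a graph is a set of vertices whose deletion disconnects it or, in the directed case, destroys strong connectivity. Finding a smallest one is the \emph{vertex connectivity} problem. In undirected unweighted graphs it takes almost-linear randomized time~\cite{LNPSY}. Three departures from this setting have each called for new algorithms: edge directions, vertex weights~\cite{CMT}, and determinism~\cite{JNSY}.

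Fischer, Jiang, Mukhopadhyay and Yingchareonthawornchai~\cite{FJMY} showed that the first is no obstacle in dense graphs, since a directed instance can be encoded as an undirected one on twice as many vertices. They singled out communication and streaming as natural settings for such a reduction, because the cost there is measured in the number of vertices. This raises two questions. Can weights and randomness be removed as cheaply as directions? What happens when the connectivity is small, where their reduction is lossy?

We study these questions in the two-party model, in which each edge is given to either Alice or Bob. Blikstad, Jiang, Mukhopadhyay and Yingchareonthawornchai~\cite{BJMY} proved that the randomized communication complexity of the undirected unweighted problem is $\tT(n^{3/2})$.\footnote{The tilde hides factors polylogarithmic in $n$.} By~\cite{FJMY}, the same holds for directed graphs. We determine the weighted and deterministic complexities.

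\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:i1}
For directed and for undirected graphs with weights in $\{1,\dots,W\}$, minimum vertex cut has randomized communication complexity $\tT(\min\{n^{3/2}W^{1/2},n^2\})$ and deterministic communication complexity $\Theta(n^2)$.
\end{theorem}

So when $W\ge n$, or when coins are forbidden, no protocol does essentially better than sending the whole graph. A streaming algorithm with $p$ passes and $s$ bits of memory gives a protocol with $O(ps)$ bits, which yields the following.

\begin{corollary}
With $\tO(n)$ bits of memory, a randomized streaming algorithm for weighted minimum vertex cut needs $\tW(n)$ passes. So does a deterministic one for unweighted vertex connectivity.
\end{corollary}

In the reduction of~\cite{FJMY}, each player converts her own edges without talking to the other. Theorem~\ref{thm:i1} shows that weights cannot be removed in this way at a similar cost.

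\begin{corollary}
Suppose the players can, without communication, convert any $n$-vertex graph with weights at most $n$ into an $N$-vertex unweighted graph whose connectivity determines the original one. Then $N=\tW(n^{4/3})$.
\end{corollary}

\paragraph{Small connectivity.} For undirected graphs our bounds are tight in all three parameters.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Let $2\le k\le n/4$. Deciding whether an undirected graph has a vertex cut of weight at most $k$ costs $\tT(n\min\{k,\sqrt{kW}\})$ bits with randomness and $\tT(nk)$ bits without.
\end{theorem}

In particular, sending a sparse certificate~\cite{NI,CKT} once is optimal up to logarithmic factors among all deterministic protocols, however many rounds they use. The randomized bound also holds for directed graphs when $W\ge k$ or $k=\Omega(n)$.

\paragraph{Approximation.} With randomness, the quadratic cost disappears once a small error is allowed. Without randomness it stays.

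\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
A $(1+\varepsilon)$-approximate minimum vertex cut of a weighted directed graph can be found with $\tO(n/\varepsilon^2)$ bits by a randomized protocol. For every fixed $\varepsilon>0$, a deterministic $(2-\varepsilon)$-approximation needs $\Omega(n^2)$ bits, even for weighted undirected graphs.
\end{theorem}

\paragraph{Remark.} Our results concern communication, and we improve no sequential running time. In particular, we do not settle the problem posed in~\cite{FJMY} of computing directed vertex connectivity in almost-linear time at every density.

\paragraph{Comparison to Edge Connectivity.} The minimum \emph{edge} cut of a weighted undirected graph can be found in polylogarithmically many semi-streaming passes~\cite{MN}, and hence with $\tO(n)$ bits. For vertex cuts, weights raise the cost to quadratic.

\paragraph{Related Work.} Our randomized lower bound is a weighted and rescaled form of the reduction from Tribes in~\cite{BJMY}. Balancing neighborhood sketches against $(s,t)$-cut computations also follows that paper, and such sketches were used earlier in~\cite{LNPSY}. Lemma~\ref{lem:closure} is the cutting-plane method of~\cite{BBEMN}. The recursion on terminals with a size penalty is due to Quanrud~\cite{Qua} and Mosenzon~\cite{Mos}, and its undirected form is a variant of isolating cuts~\cite{LP,LNPSY}. Combining a penalty with random rounding goes back to~\cite{CLNPQS}. What we add to these recursions is a bound on the total number of \emph{vertices} in all subproblems, including separator vertices that many subproblems share.

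\section{Preliminaries}

Let $G=(V,E,w)$ be a non-complete directed graph with $n$ vertices and weights $w\colon V\to\{1,\dots,W\}$, where $W\le n^{O(1)}$ and $n$ is sufficiently large. An undirected edge is treated as two opposite arcs held by the same player. For $Y\subseteq V$, let $N(Y)$ be the set of in-neighbors of $Y$ outside $Y$, and put $N[Y]=Y\cup N(Y)$. We write $N^+[s]$ for the set consisting of $s$ and its out-neighbors.

\paragraph{Vertex cut.} A \emph{vertex cut} is a partition $(L,S,R)$ of $V$ with $L,R\ne\emptyset$ and no edge from $L$ to $R$. Its weight is $w(S)$, and $\kappa$ is the least such weight. Put $f(Y)=w(N(Y))$, and call $Y$ a \emph{side} if $Y\neq\emptyset$ and $N[Y]\ne V$. Then $\kappa$ is the minimum of $f$ over all sides. Every nonempty subset of $V\setminus N^+[s]$ is a side. For any nonnegative weights $a$, the function $a(N(Y))=a(N[Y])-a(Y)$ is submodular.

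\paragraph{Communication.} Both players know $V$ and $w$, and each edge belongs to exactly one of them. Randomized protocols use public coins and may err with probability $1/3$. For a known set $Y$, the players can learn $N(Y)$, and so $f(Y)$, with $2n$ bits. When we run several protocols or trials, we keep the best side found. We run each protocol on both $G$ and its reverse, so the roles of $L$ and $R$ may be exchanged.

\paragraph{Known results.} We use the following four facts.
\begin{itemize}
\item[(F1)] Let $q,d\ge2$. Alice holds $x_1,\dots,x_q\subseteq[d]$ and Bob holds $y_1,\dots,y_q\subseteq[d]$. Deciding whether $x_i\cap y_i=\emptyset$ for some $i$ needs $\Omega(qd)$ bits of randomized communication. This is the Tribes bound of~\cite{JKS}; see~\cite{JKR,LS} for arbitrary fan-ins.
\item[(F2)] The deterministic complexity of a Boolean function is at least the binary logarithm of the real rank of its matrix~\cite{MS}.
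\item[(F3)] Every undirected graph $G$ has a spanning subgraph $H$ with at most $(h+1)n$ edges such that $G-S$ and $H-S$ have the same components whenever $|S|\le h$~\cite{NI,CKT}.
\item[(F4)] The intersection of a convex body with a halfspace that does not contain its centroid has at most a $1-1/e$ fraction of its volume~\cite{Gru}.
\end{itemize}

\section{The Communication Complexity of Vertex Connectivity}

We state the full result, describe the graphs behind the lower bounds, and then give the protocols.

\begin{theorem}\label{thm:main}
Let $2\le k\le nW/4$ and $h=\min\{k,n\}$. The first three statements concern deciding whether $\kappa\le k$.
\begin{enumerate}
\item For undirected graphs, the randomized complexity is $\tT(n\min\{h,\sqrt{hW}\})$.
\item For undirected graphs, the deterministic complexity is $\tT(nh)$. The lower bound is $\Omega(nh)$.
\item Both lower bounds hold for directed graphs. For directed graphs there is a randomized protocol with $\tO(n\min\{h,\sqrt{nW}\})$ bits.
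\item For $0<\varepsilon<1$, a randomized protocol with $\tO(n/\varepsilon^2)$ bits finds a vertex cut of weight at most $(1+\varepsilon)\kappa$ in a directed graph.
\item For fixed $0<\varepsilon<1$, every deterministic $(2-\varepsilon)$-approximation of $\kappa$ needs $\Omega(n^2)$ bits, even for undirected graphs with $W=n$.
\end{enumerate}
The protocols in (1)--(3) find a minimum vertex cut whenever $\kappa\le k$.
\end{theorem}

\paragraph{Construction.} All lower bounds use an undirected graph with the following parts.
\begin{itemize}
\item There are $q\ge2$ disjoint cliques $R_1,\dots,R_q$, called \emph{groups}, with no edges between different groups.
\item A set $P$, possibly empty, is adjacent to all other vertices.
\item The remaining vertices have weight $1$ and form a clique $Q$. It contains a set $X=[d]\times[c]$, and only the vertices of $X$ have edges from $Q$ to the groups.
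\end{itemize}
The edges between $X$ and the groups depend on the inputs. All other edges are fixed and given to Alice. For a word $z\in[c]^d$, let $X(z)=\{(j,z_j):j\in[d]\}$. This set has $d$ elements.

\subsection{Basic Facts}

\begin{proposition}\label{prop:gadget}
In the construction,
\[
\kappa=w(P)+\min_{i}\ \min_{\emptyset\ne Y\subseteq R_i}\bigl(w(R_i\setminus Y)+|N(Y)\cap X|\bigr).
\]
\end{proposition}
\begin{proof}
For $\emptyset\ne Y\subseteq R_i$, the displayed quantity is $f(Y)$. Such a set is a side because $N[Y]$ misses the other groups. Conversely, let $(L,S,R)$ be a vertex cut. Then $P\subseteq S$. The clique $Q$ misses $L$ or $R$, and by symmetry we may assume it misses $R$. Choose $i$ with $Y=R\cap R_i\ne\emptyset$. The set $N(Y)$ lies in $(R_i\setminus Y)\cup X\cup P$, so it misses $R$. It also misses $L$. Hence $N(Y)\subseteq S$.
\end{proof}

\begin{proposition}\label{prop:posi}
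In an undirected graph, $f(A\setminus N[B])+f(B\setminus N[A])\le f(A)+f(B)$ for all $A,B\subseteq V$.
\end{proposition}
\begin{proof}
Let $A^*=V\setminus N[A]$ and $B^*=V\setminus N[B]$. A neighbor of $A\cap B^*$ lies neither in $A^*$ nor in $B$. Together with the symmetric statement, this gives
\begin{align*}
N(A\cap B^*)&\subseteq (A\cap N(B))\cup(N(A)\cap B^*)\cup(N(A)\cap N(B)),\\
N(A^*\cap B)&\subseteq (A^*\cap N(B))\cup(N(A)\cap B)\cup(N(A)\cap N(B)).
\end{align*}
The weights of the right-hand sides add up to $f(A)+f(B)$.
\end{proof}

Our protocols repeatedly solve one optimization problem. Fix public parameters $a\colon V\to\mathbb R_{\ge0}$, $\theta\ge0$ and $\lambda>0$. We require that they are integer multiples of a common unit, and at most $n^{O(1)}$ times that unit. Define the nonnegative submodular function
\[
g(Y)=a(N(Y))+\theta|Y|.
\]
For $U,T\subseteq V$, let $\Shrink(U,T)$ be a set $C\subseteq U$ that minimizes $g(C)-\lambda|C\cap T|$.

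\begin{lemma}\label{lem:shrink}
Let $C=\Shrink(U,T)$. Then $g(C)\le\lambda|T|$. If $t\in T$, $t\in Y\subseteq U$ and $g(Y)<\lambda$, then $t\in C$ and $g(Y\cap C)\le g(Y)$. If in addition $T=\{t\}$, then $g(C)\le g(Y)$.
\end{lemma}
\begin{proof}
Comparing $C$ with $\emptyset$ gives the first claim. Comparing $C$ with $C\cup Y$ gives $g(C\cup Y)-g(C)\ge\lambda|(Y\setminus C)\cap T|$. By submodularity,
\[
0\le g(Y\cap C)\le g(Y)-\lambda|(Y\setminus C)\cap T|.
\]
Since $g(Y)<\lambda$, no vertex of $T$ lies in $Y\setminus C$. The last claim follows by comparing $C$ with $Y$.
\end{proof}

\begin{lemma}\label{lem:closure}
Suppose both players know $U$, $T$ and a set $Z$ that contains every $x\in N[U]$ with $a(x)>0$. They can compute $C=\Shrink(U,T)$ and $N(C)\cap Z$ deterministically with $O((|U|+|Z|)\log^2n)$ bits.
\end{lemma}
\begin{proof}
Scale the parameters to integers, and put $b(v)=\theta-a(v)-\lambda\mathbf 1_{v\in T}$ for $v\in U$. Call $(Y,Z')$ a \emph{solution} if $Y\subseteq U$ and $N[Y]\cap Z\subseteq Z'\subseteq Z$. Its \emph{value} is $a(Z')+b(Y)$. The first component of a solution of least value is a valid choice for $\Shrink(U,T)$.

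Take variables $y\in[0,1]^U$ and $z\in[0,1]^Z$, of total dimension $D$. The constraints are $y_v\le z_x$ for $v\in U$ and $x\in N[v]\cap Z$, and each is known to a player. The objective is $\phi(y,z)=\sum_xa(x)z_x+\sum_vb(v)y_v$. If $(y,z)$ satisfies all constraints, then $(\{v:y_v>\alpha\},\{x:z_x>\alpha\})$ is a solution for every $\alpha\in(0,1)$. The average value of these solutions is $\phi(y,z)$.

The players keep the best solution found so far, initially $(\emptyset,\emptyset)$, and its value $\beta$. Let $K$ be the set of points of $[0,1]^D$ that satisfy $\phi\le\beta-\frac12$ and all constraints announced so far. In each step they compute the centroid $p$ of $K$.
\begin{itemize}
\item If $p$ violates a constraint, a player who knows one announces it.
\item Otherwise, thresholding $p$ gives a solution of value at most $\phi(p)$, and they update $\beta$.
\end{itemize}
Either way, $K$ is cut by a halfspace that does not contain $p$. By (F4), its volume is multiplied by at most $1-1/e$.

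Let $\eta=1/(4+4\sum_{x\in Z}a(x)+4\sum_{v\in U}|b(v)|)$. Suppose some solution $(Y,Z')$ has value at most $\beta-1$. Then $K$ contains the box in which
\begin{itemize}
\item $y_v\in[1-2\eta,1-\eta]$ for $v\in Y$, and $y_v\in[0,\eta]$ otherwise;
\item $z_x\in[1-\eta,1]$ for $x\in Z'$, and $z_x\in[\eta,2\eta]$ otherwise.
\end{itemize}
So the current solution is optimal once the volume of $K$ is below $\eta^D$. This takes $O(D\log n)$ steps of $O(\log n)$ bits each. Finally, each player sends $|Z|$ bits to mark her in-neighbors of $C$ in $Z$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lb-rand}
For $k$ and $h$ as in Theorem~\ref{thm:main}, deciding whether an undirected graph has $\kappa\le k$ needs $\Omega(n\min\{h,\sqrt{hW}\})$ bits of randomized communication.
\end{lemma}
\begin{proof}
In the construction, set
\[
c=2,\qquad d=\max\{2,\lceil h/8\rceil\},\qquad \rho=\lceil\sqrt{d/W}\,\rceil+2,\qquad q=\lfloor n/(4\rho)\rfloor.
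\]
Each group has $\rho$ vertices of weight $W$, numbered by the residues modulo $\rho$. The set $P$ has $\lceil(k-d)/W\rceil\le n/4+1$ vertices of total weight $k-d$. Since $|X|\le n/4+2$, these parts fit into $n$ vertices.

Given an instance of (F1), define
\[
A_i=\{(j,1):j\in x_i\}\cup\{(j,2):j\notin x_i\},\qquad B_i=\{(j,2):j\in y_i\}.
\]
Alice joins each $(j,e)\in A_i$ to all vertices of $R_i$ except number $j\bmod\rho$. Bob joins each $(j,e)\in B_i$ to vertex number $j\bmod\rho$ of $R_i$. Their edge sets are disjoint. We evaluate $w(R_i\setminus Y)+|N(Y)\cap X|$ for $\emptyset\ne Y\subseteq R_i$.
\begin{itemize}
\item If $Y=R_i$, it equals $|A_i\cup B_i|=d+|x_i\cap y_i|$.
\item If $2\le|Y|<\rho$, then $A_i\subseteq N(Y)$, so it is at least $d+W$.
\item If $|Y|=1$, it is at least $(\rho-1)W+d-\lceil d/\rho\rceil$. This exceeds $d$, because $(\rho-1)W\ge\sqrt{dW}+1>\lceil d/\rho\rceil$.
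\end{itemize}
By Proposition~\ref{prop:gadget}, $\kappa\le k$ if and only if $x_i\cap y_i=\emptyset$ for some $i$. Now (F1) gives the lower bound $\Omega(qd)=\Omega(nd/\rho)=\Omega(n\min\{h,\sqrt{hW}\})$.
\end{proof}

\begin{lemma}\label{lem:lb-det}
For $k$ and $h$ as in Theorem~\ref{thm:main}, deciding deterministically whether an undirected graph has $\kappa\le k$ needs $\Omega(nh)$ bits. For fixed $0<\varepsilon<1$ and $W=n$, a deterministic $(2-\varepsilon)$-approximation needs $\Omega(n^2)$ bits.
\end{lemma}
\begin{proof}
Let $\mathcal C\subseteq[c]^d$ be a set of at least two words. Alice holds $x\in\mathcal C^q$ and Bob holds $y\in\mathcal C^q$. The matrix of the predicate ``$x_i\ne y_i$ for all $i$'' is the $q$-th Kronecker power of the $|\mathcal C|\times|\mathcal C|$ matrix $J-I$, where $J$ is the all-ones matrix. The eigenvalues of $J-I$ are $|\mathcal C|-1$ and $-1$, so this power has full rank. By (F2), the predicate needs at least $q\log_2|\mathcal C|$ bits.

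Let $R_i=\{u_i,v_i\}$, where both vertices have weight $\omega$. Alice joins $u_i$ to $X(x_i)$, and Bob joins $v_i$ to $X(y_i)$. With $\Delta$ denoting Hamming distance, Proposition~\ref{prop:gadget} gives
\[
\kappa=w(P)+d+\min\Bigl\{\omega,\ \min_i\Delta(x_i,y_i)\Bigr\}.
\]

For the exact problem, take $c=2$, $d=\lceil h/8\rceil$, $\mathcal C=[2]^d$, $\omega=1$ and $q=\lfloor n/8\rfloor$. Choose $P$ of weight $k-d$ as before. Then $\kappa>k$ if and only if the predicate holds, so $qd=\Omega(nh)$ bits are needed.

For approximation, take $c=\lceil6/\varepsilon\rceil$, $d=\lfloor n/(2c)\rfloor$, $\omega=d$, $q=\lfloor n/4\rfloor$ and $P=\emptyset$. Put $r=\lceil\varepsilon d\rceil$. The number of words that agree with a given word in at least $r$ positions is at most
\[
\binom dr c^{d-r}\le c^d\Bigl(\frac e{\varepsilon c}\Bigr)^r\le c^d\,2^{-\varepsilon d}.
\]
A greedy choice therefore gives a set $\mathcal C$ of at least $2^{\varepsilon d}$ words with pairwise distances greater than $(1-\varepsilon)d$. If the predicate fails then $\kappa=d$, and otherwise $\kappa>(2-\varepsilon)d$. A $(2-\varepsilon)$-approximation distinguishes these cases, so it needs $q\varepsilon d=\Omega(n^2)$ bits.
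\end{proof}

\subsection{Exact minimum vertex cut in directed graphs}

Fix a minimum vertex cut $(L,S,R)$. The first protocol succeeds if one side is light, and the second if both are heavy.

\begin{lemma}\label{lem:light}
For an integer $\tau\ge1$, there is a protocol with $\tO(n\tau)$ bits that finds a minimum vertex cut with high probability if $w(R)\le\tau$.
\end{lemma}
\begin{proof}
Let $M$ be a public uniformly random matrix over $\mathbb F_3$ with $n$ columns and $O(\tau\log n)$ rows. For each vertex $v$, Alice sends the weight of her in-neighbors of $v$ and the image under $M$ of their indicator vector. Since the edge sets are disjoint, Bob learns $w(N[v])$ and $M\mathbf 1_{N[v]}$.

At most $(2n+1)^{2\tau}$ vectors have $2\tau$ or fewer nonzero entries. By a union bound, with high probability, for no pair $u,t$ does such a vector have the same image as $\mathbf 1_{N[u]}-\mathbf 1_{N[t]}$ without being equal to it. So for each $t$, Bob can determine
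\[
B_t=\{u:|N[u]\,\triangle\, N[t]|\le2\tau\},
\]
and also the set $N[u]\setminus N[t]$ for every $u\in B_t$. For $t\in Y\subseteq B_t$ he can then compute
\[
w(N[Y])=w(N[t])+w\Bigl(\bigcup_{u\in Y}\bigl(N[u]\setminus N[t]\bigr)\Bigr).
\]
This tells him $f(Y)$ and whether $Y$ is a side. He announces the best such side, if there is one.

For $t\in R$, the set $\{t\}$ is a side, so $w(N[t])>\kappa$. Also $N[t]\subseteq R\cup S$, which has weight $w(R)+\kappa$. Hence $N[t]$ omits fewer than $\tau$ vertices of $R\cup S$. It follows that $R\subseteq B_t$, so $R$ is among the sets Bob considers.
\end{proof}

\begin{lemma}\label{lem:heavy}
There is a protocol with $\tO(n)$ bits that finds a minimum vertex cut with probability at least $\min\{w(L),w(R)\}/(2w(V))$.
\end{lemma}
\begin{proof}
Sample $s\in V$ with probability proportional to its weight, and learn $U=V\setminus N^+[s]$. If $U\ne\emptyset$, sample $t\in U$ with probability proportional to its weight. Compute $\Shrink(U,\{t\})$ with $a=w$, $\theta=0$ and $\lambda=w(V)+1$. If $s\in L$ and $t\in R$, then by Lemma~\ref{lem:shrink} the result is a side of value at most $f(R)=\kappa$.

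Suppose $s\in L$. Then $R\subseteq U$. The out-neighbors of $s$ form a separator, so $w(N^+[s])\ge\kappa$ and $w(U)\le w(L)+w(R)$. The success probability is therefore at least
\[
\frac{w(L)}{w(V)}\cdot\frac{w(R)}{w(L)+w(R)}\ge\frac{\min\{w(L),w(R)\}}{2w(V)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:dense}
A minimum vertex cut of a directed graph can be found with $\tO(n\sqrt{nW})$ bits.
\end{corollary}
\begin{proof}
Let $\tau=\lceil\sqrt{nW}\,\rceil$. Run Lemma~\ref{lem:light} once and Lemma~\ref{lem:heavy} $O((nW/\tau)\log n)$ times.
\end{proof}

To exploit small connectivity, we handle many terminals at once.

\begin{lemma}\label{lem:search}
Suppose that $\theta$ and all positive values of $a$ are at least $\delta>0$. Given $U$ and $T\subseteq U$, the players can use $\tO(n+\lambda|T|/\delta)$ bits to find a set $C_t\subseteq U$ and the value $g(C_t)$ for each $t\in T$, with the following property. If $t\in Y\subseteq U$ and $g(Y)<\lambda$, then $t\in C_t$ and $g(C_t)\le g(Y)$.
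\end{lemma}
\begin{proof}
Split $T$ recursively into halves, giving a binary tree of depth $O(\log n)$. The root computes $\Shrink(U,T)$. Any other node, with terminal set $T'$, computes $\Shrink(C,T')$, where $C$ is the set computed by its parent. Let $C_t$ be the set computed at the leaf $\{t\}$. Applying Lemma~\ref{lem:shrink} along the path to this leaf proves the stated property.

The set $C$ computed at a node with terminal set $T'$ satisfies $g(C)\le\lambda|T'|$. Thus the set $Z=C\cup\{x\in N(C):a(x)>0\}$ has at most $\lambda|T'|/\delta$ vertices, and both players know it. By Lemma~\ref{lem:closure}, each child of the node costs $\tO(\lambda|T'|/\delta)$ bits. The root costs $\tO(n)$ bits, and every later level costs $\tO(\lambda|T|/\delta)$ bits.
\end{proof}

\begin{corollary}\label{cor:nk}
For $1\le k\le n/2$, there is a protocol with $\tO(nk)$ bits that finds a minimum vertex cut of a directed graph with high probability if $\kappa\le k$.
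\end{corollary}
\begin{proof}
Since $|S|\le k\le n/2$, we may assume $|L|\ge n/4$. We try every power of two $\rho\le2n$, and analyze the one with $|R|\le\rho<2|R|$.

Sample $s\in V$ uniformly and put $U=V\setminus N^+[s]$. Include each vertex of $U$ in $T$ with probability $1/\rho$, and abort if $|T|>10n/\rho$. With constant probability, $s\in L$, the set $T$ meets $R$, and we do not abort.

Apply Lemma~\ref{lem:search} with $a=w$, $\theta=\delta=1/(2\rho)$ and $\lambda=k+1$. This costs $\tO(nk)$ bits. We have $g(R)\le\kappa+\frac12<\lambda$. So the nonempty set $C_t$ of least $g$-value is a side with $f(C_t)\le\kappa+\frac12$, and it is optimal by integrality. Repeat $O(\log n)$ times.
\end{proof}

\subsection{Exact minimum vertex cut in undirected graphs}

In undirected graphs we need no size penalty, because the subproblems can be kept disjoint.

\begin{lemma}\label{lem:isolate}
Let $G$ be undirected. Given $U,T\subseteq V$ and $k\ge1$, the players can use $\tO(n+k|T|)$ bits to find a set $C_t\subseteq U$ and the value $f(C_t)$ for each $t\in T$, with the following property. If $t\in R\subseteq U$, $N[R]\cap T=\{t\}$ and $f(R)\le k$, then $t\in C_t$ and $f(C_t)\le f(R)$.
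\end{lemma}
\begin{proof}
Take $a=w$, $\theta=0$ and $\lambda=k+1$, so that $g=f$. Use the same binary tree as before, with $\Shrink(U,T)$ at the root. A node with set $C$, whose terminals are split into $T_1$ and $T_2$, gives its children the sets
\[
C_1=\Shrink(C\setminus N[T_2],\,T_1),\qquad C_2=\Shrink(C\setminus N[C_1],\,T_2).
\]
Let $C_t$ be the set at the leaf $\{t\}$.

Sets on the same level are disjoint. A node with terminal set $T'$ has $|N(C)|\le f(C)\le\lambda|T'|$. The players learn $C\cap N[T_2]$ with $2|C|$ bits, and apply Lemma~\ref{lem:closure} twice with $Z=N[C]$. Each level therefore costs $\tO(n+k|T|)$ bits.

We claim that at each node on the path to $\{t\}$, there is a set $Y\subseteq C\cap R$ with $t\in Y$ and $f(Y)\le f(R)$. At the root this follows from Lemma~\ref{lem:shrink}. Suppose it holds at some node, and note that $N[Y]\cap T=\{t\}$.

If $t\in T_1$, then $Y$ misses $N[T_2]$, so Lemma~\ref{lem:shrink} gives the claim for $C_1$.

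If $t\in T_2$, then $C_1$ misses $N[t]$, so $t$ lies in $Y'=Y\setminus N[C_1]$. The set $C_1\setminus N[Y]$ contains the same vertices of $T_1$ as $C_1$ does. By the optimality of $C_1$, we get $f(C_1\setminus N[Y])\ge f(C_1)$. Proposition~\ref{prop:posi} then gives $f(Y')\le f(Y)$. Applying Lemma~\ref{lem:shrink} to $Y'$ gives the claim for $C_2$.

At the leaf, the last part of Lemma~\ref{lem:shrink} gives $f(C_t)\le f(R)$.
\end{proof}

\begin{corollary}\label{cor:undirected}
For $1\le k\le n/4$, there is a protocol with $\tO(n\sqrt{kW})$ bits that finds a minimum vertex cut of an undirected graph with high probability if $\kappa\le k$.
\end{corollary}
\begin{proof}
Let $\tau=\lceil\sqrt{kW}\,\rceil$. By Lemma~\ref{lem:light}, we may assume that both $L$ and $R$ have weight more than $\tau$. By symmetry assume $|R|\le|L|$. Then $|R|>\tau/W$, $|S|\le k$ and $|L|\ge3n/8$. We try every power of two $\rho$ with $\max\{1,\tau/W\}\le\rho\le n$, and analyze the one with $|R|\le\rho<2|R|$.

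In one trial, sample $s\in V$ uniformly and put $U=V\setminus N[s]$. Include each vertex of $V$ in $T$ with probability $p=1/(2(k+\rho))$, and abort if $|T|>2pn+1$. Then run Lemma~\ref{lem:isolate} and take the nonempty set $C_t$ of least value. Since $k|T|=O(n)$, the trial costs $\tO(n)$ bits. It succeeds if the following three independent events occur.
\begin{itemize}
\item The vertex $s$ lies in $L$. This has probability at least $3/8$.
\item We have $|T\cap L|\le2pn$. This has probability at least $1/2$.
\item The set $T$ has exactly one vertex in $R$ and none in $S$. This has probability at least $|R|p(1-p)^{k+\rho}\ge\rho/(8(k+\rho))$.
\end{itemize}
Thus $O((1+k/\rho)\log n)$ trials suffice, and $k/\rho\le kW/\tau\le\sqrt{kW}$.
\end{proof}

\subsection{Approximate minimum vertex cut}

The cost in Lemma~\ref{lem:search} is governed by the smallest positive weight. We therefore round the weights at random to a coarse grid. The size penalty pays for a union bound over all sides, and most light separator vertices drop out of the subproblems.

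\begin{lemma}\label{lem:round}
Let $0<\varepsilon\le1$ and $0<\delta\le\varepsilon\theta/(12\ln n)$. Obtain $a$ by rounding each $w(v)$ independently to one of the two nearest multiples of $\delta$, so that $\mathbb E[a(v)]=w(v)$. With probability $1-O(n^{-2})$, every $Y\subseteq V$ satisfies
\[
(1-\varepsilon)f(Y)\le g(Y)\le(1+\varepsilon)f(Y)+2\theta|Y|.
\]
\end{lemma}
\begin{proof}
Fix $Y\ne\emptyset$ and put $D=\varepsilon f(Y)+\theta|Y|$. The difference $a(N(Y))-f(Y)$ is a sum of independent centered variables bounded by $\delta$ in absolute value. Its variance is at most $\delta f(Y)\le\delta D/\varepsilon$. By Bernstein's inequality, its absolute value exceeds $D$ with probability at most
\[
2\exp\Bigl(-\frac{D^2}{2\delta D/\varepsilon+2\delta D/3}\Bigr)\le2\exp\Bigl(-\frac{\varepsilon D}{4\delta}\Bigr)\le2n^{-3|Y|}.
\]
There are at most $n^j$ sets of size $j$, so a union bound finishes the proof.
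\end{proof}

\begin{lemma}\label{lem:approx}
Let $1/\varepsilon$ be an integer with $5\le1/\varepsilon\le n$. There is a protocol with $\tO(n/\varepsilon^2)$ bits that finds, with high probability, a vertex cut of weight at most $(1+8\varepsilon)\kappa$ in a directed graph.
\end{lemma}
\begin{proof}
Corollary~\ref{cor:nk} with $k=1$ handles $\kappa=0$. So assume $\kappa\ge1$ and $w(R)\le w(L)$. We run three protocols, one for each of the following cases.

\emph{Case 1: $w(R)\le\varepsilon\kappa$.} Any $t\in R$ gives a side $\{t\}$ of value at most $(1+\varepsilon)\kappa$. The players compute $f(\{v\})$ for all $v$ with $\tO(n)$ bits and take the best singleton side.

\emph{Case 2: $w(R)>\varepsilon\kappa$ and $\kappa\ge w(V)/2$.} Lemma~\ref{lem:heavy} succeeds with probability at least $\varepsilon/4$. Repeating it costs $\tO(n/\varepsilon)$ bits.

\emph{Case 3: $\kappa<w(V)/2$.} Here $w(L)\ge w(V)/4$. We try all powers of two $k\le2nW$ and $\rho\le2n$, and analyze those with $\kappa\le k<2\kappa$ and $|R|\le\rho<2|R|$. Set
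\[
\theta=\frac{\varepsilon k}{\rho},\qquad \delta=\frac{\theta}{\lceil12\ln n/\varepsilon\rceil},\qquad\lambda=3k,
\]
and draw $a$ as in Lemma~\ref{lem:round} using public coins. Sample $s$ with probability proportional to its weight, and put $U=V\setminus N^+[s]$. Include each vertex of $U$ in $T$ with probability $1/\rho$, and abort if $|T|>10n/\rho$. Then run Lemma~\ref{lem:search}. Its cost is
\[
\tO\bigl(n+\lambda|T|/\delta\bigr)=\tO\Bigl(n+k\cdot\frac n\rho\cdot\frac{\rho}{\varepsilon^2k}\Bigr)=\tO(n/\varepsilon^2).
\]
With constant probability, $s\in L$, the set $T$ meets $R$, we do not abort, and the conclusion of Lemma~\ref{lem:round} holds. In that event,
\[
g(R)\le(1+\varepsilon)\kappa+2\varepsilon k\le(1+5\varepsilon)\kappa<\lambda.
\]
The nonempty set $C_t$ of least $g$-value is then a side with
\[
f(C_t)\le\frac{g(C_t)}{1-\varepsilon}\le\frac{1+5\varepsilon}{1-\varepsilon}\,\kappa\le(1+8\varepsilon)\kappa.
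\]
Repeat $O(\log n)$ times.
\end{proof}

\subsection{Combining Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:lb-rand} and~\ref{lem:lb-det} give all the lower bounds. They carry over to directed graphs by replacing each edge with two opposite arcs.

For the upper bound in (2), Alice applies (F3) to her own edges and sends the resulting $O(nh)$ edges. A separator of weight at most $k$ has at most $h$ vertices, so Bob can identify all such separators.

For (1), use this protocol if $W\ge h$. Otherwise use Corollary~\ref{cor:undirected} if $k\le n/4$, and Corollary~\ref{cor:dense} if $k>n/4$.

For (3), use the cheapest of Corollary~\ref{cor:dense}, Corollary~\ref{cor:nk} (when $k\le n/2$), and sending the adjacency matrix.

For (4), apply Lemma~\ref{lem:approx} with accuracy $1/\lceil8/\varepsilon\rceil$. If $\lceil8/\varepsilon\rceil>n$, send the adjacency matrix instead.
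\end{proof}

Theorem~\ref{thm:i1} follows by taking $k=\lfloor n/4\rfloor$ in the lower bounds, and using Corollary~\ref{cor:dense} or the adjacency matrix for the upper bounds.

\section{Concluding Remarks}

Two gaps remain in the randomized bounds. For unweighted directed graphs of connectivity $k$, the complexity lies between $\Omega(n\sqrt k)$ and $\tO(\min\{nk,n^{3/2}\})$. Closing this gap would decide whether, in this model, the equivalence of~\cite{FJMY} extends to every connectivity. For $(1+\varepsilon)$-approximation with $1/n\le\varepsilon\le1/4$, Lemma~\ref{lem:lb-rand} with $W=k=\lfloor1/(2\varepsilon)\rfloor$ gives $\Omega(n/\varepsilon)$, against our upper bound of $\tO(n/\varepsilon^2)$. We also do not know whether a deterministic protocol can reach ratio $2$ on weighted graphs with subquadratic communication.

\end{document}
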